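\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A simple non-supercompact subspace of $[0,1]\times\alpha D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hereditarily supercompact space, binary $k$-network, convergent sequence}

\begin{document}

\begin{abstract}
Banakh, Koszto\l owicz and Turek proved that if $D$ is a discrete space with
$|D|\ge\non(\M)$, then the product of $[0,1]$ and the one-point compactification
$\alpha D$ has a closed non-supercompact subspace of weight $\non(\M)$. We give a short
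proof of this theorem. Our subspace consists of one interval and $\non(\M)$ convergent
sequences of rational numbers, and the argument is an induction on finite sets.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the failure of supercompactness in closed subspaces of products.
Following de Groot \cite{dG}, a space is {\em supercompact} if it admits a subbase
$\mathcal B$ such that from every cover by members of $\mathcal B$ one can select a
subcover with at most two members. It is {\em hereditarily supercompact} if all its closed
subspaces have this property.

Metrizable compacta are supercompact by a theorem of Strok and Szyma\'nski \cite{SS}. The
first compact Hausdorff spaces that are not supercompact were found by Bell \cite{Bell};
for further examples see \cite{Bell2} and \cite{vDvM}. Banakh, Koszto\l owicz and Turek
\cite{BKT} showed that hereditary supercompactness is not preserved by products. The interval
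$\II=[0,1]$ and the one-point compactification $\alpha D=D\cup\{\infty\}$ of a discrete space
$D$ are hereditarily supercompact, while by their main result \cite[Theorem~5.1]{BKT} the
product $\II\times\alpha D$ has a closed non-supercompact subspace of weight $\non(\M)$
whenever $|D|\ge\non(\M)$. As usual, $\non(\M)$ is the least size of a non-meager set of
reals.

Their proof, the only one we know of, takes place in the hyperspace $\exp(\II)$ of non-empty
closed subsets of $\II$. It localizes a non-meager family of sections of the subspace, first
to a rational interval and then to a ball in $\exp(\II)$. It then attaches a limiting
threshold to each member of a finite cover, and finds a section that approximates a closed
set adapted to these thresholds.

In Theorem~\ref{main} we reprove their result without these steps. We show by induction on
$k$ that every interval contains a finite set of rationals which forces a section to split
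into at least $k$ pieces (Lemma~\ref{key}). As there are only countably many finite sets of
rationals, some section in a non-meager family contains such sets {\em exactly}, for
infinitely many $k$. But each section splits into finitely many pieces.

Two ingredients come from \cite{BKT}: the general shape of the space, and the idea of
playing a set lying in one section against two sets that meet at an extreme point on the
level $\infty$. Lemma~\ref{net} is folklore, see \cite[Theorem~2.2]{BKT}. The category
argument in Theorem~\ref{main} is the easy half of the description of $\non(\M)$ by
infinitely often equal functions \cite{Bar}. The induction resembles Zykov's construction of
triangle-free graphs of large chromatic number \cite{Zykov}. What is new is Lemma~\ref{key}
and the resulting example. The proof is complete in Sections~\ref{s:net}--\ref{s:main} and
uses no result of \cite{BKT}. Section~\ref{s:meager} is a supplement, which recovers the
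hyperspace theorem of \cite{BKT} from the same induction.

\section{A property of supercompact spaces}\label{s:net}

We shall use supercompactness only through the following lemma.

\begin{lemma}\label{net}
Every supercompact space $X$ has a family $\K$ of closed subsets such that
\begin{itemize}
\item[(B)] any three pairwise intersecting members of $\K$ have a common point;
\item[(N)] if $C\subseteq U\subseteq X$, where $C$ is closed and $U$ is open, then
$C\subseteq\bigcup\F\subseteq U$ for some finite $\F\subseteq\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a subbase witnessing supercompactness, and let $\K$ consist of all finite
intersections of sets $X\setminus B$ with $B\in\mathcal B$. If three members of $\K$ have no
common point, then the sets $B$ used to define them cover $X$. Two of these sets already
cover $X$, so two of the three members are disjoint. This proves (B).

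The space $X$ is compact by Alexander's lemma. So, to prove (N), we can cover
$X\setminus U$ by finitely many sets, each of which misses $C$ and is a finite intersection of
members of $\mathcal B$. The complement of their union lies between $C$ and $U$, and by
distributivity it is a finite union of members of $\K$.
\end{proof}

\section{Supercompact subspaces of $\II\times\alpha D$}\label{s:key}

For $F\subseteq\II\times\alpha D$ and $i\in\alpha D$, write $F_i=\{x\in\II:(x,i)\in F\}$ for
the {\em section} of $F$ at $i$. Throughout this section $X$ is a closed supercompact subspace
of $\II\times\alpha D$, and $\K$ is a family given by Lemma~\ref{net}. Using (N), we fix
\begin{itemize}
\item for each $i\in D$, a finite family $\LL_i\subseteq\K$ whose union is the clopen subset
$X_i\times\{i\}$ of $X$;
\item for each $n\ge1$, a finite cover $\F_n\subseteq\K$ of $X$ whose members project onto
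subsets of $\II$ of diameter $<1/n$.
\end{itemize}
(For the second item, cover $\II$ by finitely many short closed intervals and apply (N) to
the part of $X$ lying over each of them.)

Call $i\in D$ {\em typical} if $F_i\subseteq F_\infty$ for all $F\in\bigcup_n\F_n$. All but
countably many indices are typical. Indeed, for a closed set $F$ the set
$F\cap\big((\II\setminus F_\infty)\times\alpha D\big)$ is $\sigma$-compact and lies in
$\II\times D$, so its projection to the discrete space $D$ is countable.

\begin{lemma}\label{key}
For every $k\in\w$ and every interval $J=(u,v)$ with $0\le u<v\le 1$ there is a finite set
$A\subseteq J\cap\IQ$ with the following property: if $i$ is typical and $X_i\cap J=A$, then
at least $k$ members of $\LL_i$ meet $J\times\{i\}$.
\end{lemma}

\begin{proof}
For $k=0$ take $A=\emptyset$. Assume that the lemma holds for $k$ and all intervals. Choose
$n$ with $1/n<v-u$, consider the finite set
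$$T=J\cap\{\max F_\infty:F\in\F_n,\ F_\infty\ne\emptyset\},$$
and pick a rational number $a\in(u,v-1/n)\setminus T$. Choose $m$ so large that the intervals
$U_t=[t-1/m,t+1/m]$, $t\in T$, are pairwise disjoint and lie in $J\setminus\{a\}$. For each
$t\in T$ take an interval $V_t=(t,t')\subseteq U_t$ so short that it misses each of the
finitely many closed sets $G_\infty$, $G\in\F_m$, that do not contain $t$. Let
$A_t\subseteq V_t$ be the set given by the inductive hypothesis for $k$ and $V_t$, and put
$$A=\{a\}\cup\bigcup_{t\in T}A_t.$$

Let $i$ be typical with $X_i\cap J=A$. Then for every $t\in T$
\begin{equation}\label{eq}
X_i\cap U_t\subseteq V_t,\ \text{ and at least $k$ members of $\LL_i$ meet $V_t\times\{i\}$.}
\end{equation}
Choose $K\in\LL_i$ and $F\in\F_n$ containing the point $(a,i)$. Since
$a\in F_i\subseteq F_\infty$, the number $t=\max F_\infty$ lies in $[a,a+1/n)\subseteq J$, so
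$t\in T$. By \eqref{eq} it suffices to show that $K$ misses $V_t\times\{i\}$, for then $K$ is
a $(k+1)$-st member of $\LL_i$ meeting $J\times\{i\}$.

Suppose that $(b,i)\in K$ for some $b\in V_t$, and choose $G\in\F_m$ containing $(b,i)$. Then
$b\in G_i\subseteq G_\infty$, so $t\in G_\infty$ by the choice of $V_t$. Thus
$$(a,i)\in K\cap F,\qquad (b,i)\in K\cap G,\qquad (t,\infty)\in F\cap G,$$
and (B) yields a point $(x,i)\in K\cap F\cap G$. As $G$ contains both $(x,i)$ and
$(t,\infty)$, we have $x\in X_i\cap U_t\subseteq V_t$, and hence $x>t$. But
$x\in F_i\subseteq F_\infty$ gives $x\le t$, a contradiction.
\end{proof}

\section{Main Result}\label{s:main}

\begin{theorem}[Banakh--Koszto\l owicz--Turek]\label{main}
If $D$ is a discrete space with $|D|\ge\non(\M)$, then $\II\times\alpha D$ has a closed
subspace $X$ of weight $\non(\M)$ that is not supercompact.
\end{theorem}

\begin{proof}
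For $n\in\w$ let $J_n=(2^{-n-1},2^{-n})$, and let $P_n$ be the countable discrete space of
finite subsets of $J_n\cap\IQ$. The product $P=\prod_{n\in\w}P_n$ is homeomorphic to the space
of irrationals, so it has a non-meager subset of size $\non(\M)$. Since $\alpha E$ is closed
in $\alpha D$ for every $E\subseteq D$, we may assume that this subset is the underlying set
of $D$. Put
$$X=\big(\II\times\{\infty\}\big)\cup\bigcup_{f\in D}\big(X_f\times\{f\}\big),
\quad\text{where}\quad X_f=\{0\}\cup\bigcup_{n\in\w}f(n).$$
Each $X_f$ is closed in $\II$, so $X$ is closed in $\II\times\alpha D$. The weight of $X$ is
at most $|D|=\non(\M)$, and equality holds because $X$ contains the discrete subspace
$\{0\}\times D$.

Suppose that $X$ is supercompact. Define $g\in P$ by letting $g(n)$ be the set given by
Lemma~\ref{key} for $k=n$ and $J=J_n$. For each $N$ the set
$\{f\in P:f(n)\ne g(n)\text{ for all }n\ge N\}$ is nowhere dense in $P$, and the non-typical
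indices form a countable, hence meager, subset of $P$. So the non-meager set $D$ contains a
typical $f$ such that $X_f\cap J_n=f(n)=g(n)$ for infinitely many $n$. For each of these $n$
we get $|\LL_f|\ge n$, which is impossible because $\LL_f$ is finite.
\end{proof}

\section{Sections of supercompact subspaces}\label{s:meager}

The same induction also gives \cite[Theorem~3.6]{BKT}. This is the result that supplies the
non-supercompactness of the first countable, hereditarily paracompact example constructed
in \cite[Theorem~5.2]{BKT} under $\cof(\M)=\w_1$. We equip $\exp(\II)$ with the Hausdorff
metric.

\begin{theorem}[Banakh--Koszto\l owicz--Turek]
If a closed subspace $X\subseteq\II\times\alpha D$ is supercompact, then its non-empty
sections $X_i$, $i\in D$, form a meager subset of $\exp(\II)$.
\end{theorem}

\begin{proof}
Write $S\approx_\e A$ if each of the sets $S,A$ lies in the open $\e$-neighborhood of the
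other. We claim that for the set $A$ constructed in Lemma~\ref{key} there is $\e>0$ such that
the hypothesis $X_i\cap J=A$ can be weakened to $X_i\cap J\approx_\e A$. This is trivial for
$k=0$. In the inductive step, take $\e$ below the numbers already found for the sets $A_t$,
and so small that the $\e$-neighborhood of each $A_t$ lies in $V_t$ and
$(a-\e,a+\e)\subseteq(u,v-1/n)\setminus\bigcup_{t\in T}U_t$. If $i$ is typical and
$X_i\cap J\approx_\e A$, then $X_i\cap U_t=X_i\cap V_t\approx_\e A_t$ for all $t\in T$, so
\eqref{eq} holds. The argument following \eqref{eq} now applies with $a$ replaced by any point
of $X_i\cap(a-\e,a+\e)$. This proves the claim.

Countable subsets of $\exp(\II)$ are meager, so it remains to check that each set
$$\mathcal X_k=\{X_i: i\text{ is typical},\ X_i\ne\emptyset,\ |\LL_i|<k\}$$
is nowhere dense. Any non-empty open set $\U\subseteq\exp(\II)$ contains a finite set $B$.
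Choose an open interval $J$ whose closure misses $B$, and which is so close to a point of $B$
that $B\cup A\in\U$ for all finite $A\subseteq J$. Let $A$ and $\e$ be given by the claim for
$k$ and $J$. Every $C\in\exp(\II)$ sufficiently close to $B\cup A$ satisfies
$C\cap J\approx_\e A$, and so does not belong to $\mathcal X_k$. Thus the point $B\cup A$ of
$\U$ lies outside the closure of $\mathcal X_k$.
\end{proof}

\end{document}
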